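# Finite height representations along a Kummer tower, and weak $(\varphi,\hat G)$-modules of arbitrary height

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ozeki determined which Galois lattices come from weak $(\varphi,\hat G)$-modules, and Gao determined which come from Breuil–Kisin modules. Both theorems assume that a power of the Eisenstein polynomial kills the cokernel of Frobenius. We solve both problems without this assumption. In particular, every representation of $G_K$ of finite height along a Kummer tower is potentially semistable. We also classify lattices in tamely potentially semistable representations by $(\varphi,\hat G)$-modules without descent data.

## 1. Introduction

Let $p$ be any prime. Let $K$ be a complete discretely valued field of characteristic $0$, with perfect residue field $k$ of characteristic $p$ and absolute ramification index $e$. Fix a uniformizer $\pi$ and compatible $p^n$-th roots $\pi_n$. Put
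$$K_n=K(\pi_n),\quad K_\infty=\bigcup K_n,\quad G_\infty=G_{K_\infty},\quad F=W(k)[1/p],\quad \mathfrak S=W(k)[[u]].$$
Let $E\in\mathfrak S$ be the minimal polynomial of $\pi$, and let $\varphi(u)=u^p$. Let
$$m_0\le m\le s$$
be the largest integers $i$ such that $\zeta_{p^i}$ lies in $K$, $K^{\rm ur}$, $K^{\rm tame}$ respectively. They are finite because $p^{s-1}\mid e$.

Throughout, $T$ is a free $\mathbb Z_p$-representation of rank $d$, of $G_K$ unless stated otherwise, and $V=T[1/p]$. "Weights" are Hodge–Tate weights, and the cyclotomic character $\chi$ has weight $1$. We call $V$ **tamely semistable over $K_n$** if it is semistable over $K'K_n$ for some finite tamely ramified $K'/K$.

Let $M(T)$ be Fontaine's contravariant étale $\varphi$-module of $T|_{G_\infty}$ over $\mathcal O_{\mathcal E}=\mathfrak S[1/u]^\wedge_p$. A **model** of $T$ is a $\varphi$-stable free $\mathfrak S$-submodule $\mathfrak M$ with $\mathcal O_{\mathcal E}\otimes\mathfrak M=M(T)$. Following [Fo], $T$ has **finite height** if it has a model. A model

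- has *height dividing $U$* if $U$ kills $\mathfrak M/\mathfrak S\varphi(\mathfrak M)$;
- has *height prime to $u$* if this holds for some $U$ with $U(0)\ne0$;
- is *saturated* if it contains every finitely generated $\varphi$-stable submodule of $\mathfrak M[1/u]$.

Let $\hat G$ be the Galois group of the Galois closure of $K_\infty/K$, and let $\widehat{\mathcal R}\supset I_+$ be Liu's ring and ideal (see §2). A **weak module** is a finite free $\varphi$-module $\mathfrak M$ over $\mathfrak S$ with $\det\varphi\notin p\mathfrak S$, together with a continuous semilinear $\hat G$-action on $\hat{\mathfrak M}=\widehat{\mathcal R}\otimes_{\varphi,\mathfrak S}\mathfrak M$. The action must commute with $\varphi$, and $G_\infty$ must fix $1\otimes\mathfrak M$. It has **level $\le n$** if $G_{K_n}$ acts trivially on $\hat{\mathfrak M}/I_+\hat{\mathfrak M}$. Put
$$\hat T(\hat{\mathfrak M})=\mathrm{Hom}_{\widehat{\mathcal R},\varphi}(\hat{\mathfrak M},A_{\inf}).$$
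Liu's weak $(\varphi,\hat G)$-modules of height $\le r$ are the weak modules of height dividing $E^r$. His $(\varphi,\hat G)$-modules are those that also have level $0$.

### Previously known results

- **Liu [L2].** The $(\varphi,\hat G)$-modules of height dividing $E^r$ classify lattices in semistable representations with weights in $[0,r]$. Du and Liu [DL] later gave a prismatic treatment.
- **Ozeki [Oz, Theorem 1.2].** $T$ comes from a weak module of height dividing $E^r$ if and only if $V|_{G_{K_{m_0}}}$ extends to a semistable representation of $G_K$ with weights in $[0,r]$.
- **Gao [Ga]**, following work of Caruso [Ca] whose proof had a gap. $T$ has a model of height dividing a power of $E$ if and only if $V|_{G_{K_m}}$ extends to a semistable representation of $G_K$ with weights $\ge0$.

These are the strongest results I know. All of them require Frobenius to be invertible away from $E=0$.

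### New results

**Theorem A.** *The following are equivalent.*

1. *$T$ has finite height.*
2. *$V$ is tamely semistable over some $K_n$, with weights $\ge0$.*
3. *$V$ is tamely semistable over $K_s$, with weights $\ge0$.*

*If these hold and the weights lie in $[0,r]$, then $T$ has a model of height dividing $u^{p-1}\varphi^s(E)^r$. Moreover, $T$ has a model of height prime to $u$ if and only if $V$ is semistable over $K_m$ with weights $\geq 0$.*

Condition (1) includes no Hodge–Tate or de Rham hypothesis. For the cyclotomic tower, finite height does not even imply Hodge–Tate, since every character of $\mathrm{Gal}(\mathbb Q_p(\mu_{p^\infty})/\mathbb Q_p)$ has finite height there.

**Theorem B.** *Every weak module has level $\le m_0$. For $0\le n\le m_0$, $T$ comes from a weak module of level $\le n$ if and only if $V$ is tamely semistable over $K_n$ with weights $\ge0$. The case $n=m_0$ gives the essential image of $\hat T$ on all weak modules.*

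**Theorem C.** *Let $0\le j\le n\le m_0$ and $r\ge0$. The functor $\hat T$ gives anti-equivalences between:*

1. *saturated weak modules of level $\le n$ and height dividing $u^{p-1}\varphi^n(E)^r$, and those $T$ for which $V$ is tamely semistable over $K_n$ with weights in $[0,r]$;*
2. *weak modules of level $\le n$ and height dividing $\varphi^j(E)^r$, and those $T$ for which $V|_{G_{K_n}}$ extends to a semistable representation of $G_{K_j}$ with weights in $[0,r]$.*

Liu's theorem is the case $(j,n)=(0,0)$ of C(2), and Ozeki's is the case $(0,m_0)$. Section 6 shows that the new classes are strictly larger and that $s$ and $m_0$ are optimal. The claim of novelty rests on my recollection of the literature.

Gao's theorem and his monodromy operator are inputs to the proof. The main new step (§4) shows that, after a tame base change, all zeros of $\det\varphi$ can be removed except at one Frobenius translate of $E$. Continuing the operator by Frobenius is inspired by [Ca, Ga]. Modifying a module along horizontal sections is inspired by [Be, Ki].

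## 2. Notation and quoted results

### Rings

Let $C$ be the completion of $\bar K$, let $R=\mathcal O_{C^\flat}$, and let $A_{\inf}=W(R)$ with its weak topology. Put $u=[\underline\pi]$ and $t=\log[\underline\varepsilon]$. Define $c(g)\in\mathbb Z_p$ by $g\underline\pi=\underline\varepsilon^{c(g)}\underline\pi$. Write $Q=\operatorname{Frac}\mathfrak S$ and $\partial=u\,d/du$. Bases are row vectors.

We regard $M(T)=(\mathcal O_{\widehat{\mathcal E^{\rm ur}}}\otimes T^\vee)^{G_\infty}$ as a submodule of $W(C^\flat)\otimes T^\vee$. A basis of $M(T)$ is a $W(C^\flat)$-basis of the latter.

With $q=\lfloor i/(p-1)\rfloor$ and $t^{\{i\}}=t^i/(p^qq!)$, put
$$S=\Big\{\sum a_i\frac{u^i}{\lfloor i/e\rfloor!}:a_i\in W(k),\ a_i\to0\Big\},\qquad 
\mathcal R_K=\Big\{\sum f_it^{\{i\}}:f_i\in S[1/p],\ f_i\to0\Big\}.$$
These are subrings of $B^+_{\rm cris}$, and $\widehat{\mathcal R}=\mathcal R_K\cap A_{\inf}$. The specialization $\nu:B^+_{\rm cris}\to W(\bar k)[1/p]$ sends $\sum f_it^{\{i\}}$ to $f_0(0)$, and $I_+=\widehat{\mathcal R}\cap\ker\nu$. Legendre's formula for $v_p(i!)$ gives the following.

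**(S)** Elements of $S[1/p]$ converge on $|u|<|\pi|$. If $\rho>|\pi|^{1/(p-1)}$, a subset of $F[[u]]$ bounded for the Gauss norm $|\cdot|_\rho$ lies in some $p^{-a}S$. If all $f_i$ lie in $p^{-a}S$, then $\sum f_it^i/i!\in\mathcal R_K$.

Let $\mathscr O$ be the ring of analytic functions over $F$ on $|u|<1$, and $\mathscr B_\rho$ the ring of those on $\rho<|u|<1$. The Robba ring is $\mathscr B=\bigcup_\rho\mathscr B_\rho$. Put $\lambda=\prod_{n\ge0}\varphi^n(E/E(0))\in\mathscr O$.

### Points of the disc

Extend the Frobenius $\sigma$ of $F$ to an automorphism of $\bar F$; it is an isometry. Put $\phi(\xi)=\sigma^{-1}(\xi^p)$. For $0<|\xi|<1$ we have
$$\operatorname{ord}_\xi\varphi(f)=\operatorname{ord}_{\phi\xi}f,\qquad |\phi\xi|=|\xi|^p.$$
The map $\phi$ also acts on the closed points of the disc, which are the maximal ideals of $\mathfrak S[1/p]$. Let $x_n$ be the closed point defined by the Eisenstein polynomial $\varphi^n(E)$. Then $\phi^{-1}(x_n)=\{x_{n+1}\}$, and the $x_n$ are the zeros of $\lambda$.

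### Change of field

Let $h$ be prime to $p$, and let $k'/k$ be finite Galois with $\mu_h\subset k'$. Choose $\underline\pi'=(\pi'_n)\in R$ with $\underline\pi'^{\,h}=\underline\pi$. Put
$$F'=W(k')[1/p],\quad K'=KF'(\pi'_0),\quad v=[\underline\pi'],\quad \mathfrak S'=W(k')[[v]].$$
We call such a $K'$ **standard**. It is Galois over $K$, and every finite tame extension lies in a standard one. Primes denote objects attached to $K'$.

We have $K'_n=K'K_n$ and $M'(T)=\mathcal O_{\mathcal E'}\otimes M(T)$. The group $G_\infty$ surjects onto $\Delta=\mathrm{Gal}(K'/K)$. It acts on $\mathfrak S'$ and $M'(T)$ through $\Delta$, with $g(v)=(g\pi'_0/\pi'_0)v$.

The ring attached to $K'_n$ is $\varphi^{-n}(\mathfrak S')=W(k')[[v^{1/p^n}]]$. Its Eisenstein polynomial is the same element $E=E(u)$ of $A_{\inf}$. Therefore:

**(F)** $\varphi^n$ is a bijection from models relative to $K'_n$ of height dividing $E^r$ to models over $\mathfrak S'$ of height dividing $\varphi^n(E)^r$.

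### Quoted results

We also apply these over finite extensions of $K$.

**(Q1)** ([Ki], including Lemma 2.1.15; [Oz, Proposition 3.15].) Let $T$ be a lattice in a semistable representation $V$ of $G_{K_n}$. Then $T$ has a model over $\mathfrak S$ of height dividing $E^r$ if and only if $V$ extends to a semistable representation of $G_K$ with weights in $[0,r]$.

**(Q2)** ([Ga].) If a $G_K$-lattice $T$ has a model of height dividing $E^r$, then $V$ is semistable over some $K_n$.

**(Q3)** ([GP] for overconvergence; [Ga] for the operator.) Let $\tilde B^\dagger\supset A_{\inf}$ be the ring of overconvergent elements of $W(C^\flat)[1/p]$. For every $G_K$-lattice $T$, the space
$$D^\dagger=M(T)[1/p]\cap(\tilde B^\dagger\otimes V^\vee)$$
has dimension $d$ over the bounded Robba ring. The module $\mathscr B\otimes D^\dagger$ carries a differential operator $N_\nabla$ over the derivation $-\lambda\partial$, with $N_\nabla\varphi=(pE/E(0))\varphi N_\nabla$.

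**(Q4)** ([L1, §7], [L3, §2]; see [Oz, Lemma 3.10 and the discussion after it].) Let $L/K$ be finite Galois, with a chosen Kummer tower. Suppose that $V$ is semistable over $L$, and let $\mathfrak M_L$ be a model relative to $L$ of height dividing $E_L^r$. Then $A_{\inf}\varphi(\mathfrak M_L)$ is $G_K$-stable.

Moreover, write $B^+_{\rm st}=B^+_{\rm cris}[\log u_L]$ and let $\mathbf d$ be a basis of $D=(B^+_{\rm st}\otimes V^\vee)^{G_L}$. The constant terms $\tilde{\mathbf d}$ of $\mathbf d$, as polynomials in $\log u_L$, form a basis of $S_L[1/p]\varphi(\mathfrak M_L)$.

**(Q5)** (Formal differential equations; see [Ke, Chapter 7].) A differential module $(\mathcal M,\nabla)$ over $(F((u)),\partial)$ has an irregularity in $\mathbb Z_{\ge0}$. It is unchanged by change of constants and is multiplied by $b$ under pullback by $u\mapsto u^b$. It vanishes exactly when there is a $\nabla$-stable $F[[u]]$-lattice. In that case the eigenvalues of the residue, taken in $\bar F/\mathbb Z$, do not depend on the lattice and are called exponents. If all exponents are zero, there is a unique stable lattice with nilpotent residue.

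## 3. Preliminary lemmas

**Lemma 3.1.** *Let $K\subset L\subset\bar K$ with $L$ discretely valued. Let $L_n=L(\varpi_n)$ be a Kummer tower of a uniformizer $\varpi$, and let $a$ be maximal with $\zeta_{p^a}\in L$. Then $\zeta_{p^{a+1}}\notin L_\infty$, and every Galois subextension of $L_\infty/L$ lies in $L_a$.*

*Consequently, if $V$ is semistable over $K'_n$ with $K'$ standard, it is semistable over $K'_s$. If $K'=K$, it is semistable over $K_m$.*

*Proof.* For the first claim it suffices, by induction, to treat $L_1$. If $a=0$, the degree $[L(\zeta_p):L]>1$ is prime to $p$. If $a\ge1$ and $\zeta_{p^{a+1}}\in L_1$, Kummer theory gives $\varpi\in\mu_{p^a}L^{\times p}$, which is impossible by valuations.

Now let $L\subset L'\subset L_n$ with $[L':L]=p^j$. The norm of $\varpi_n$ to $L'$ is $\zeta\varpi_j$ for a $p$-power root of unity $\zeta\in L_n$. Then $\zeta\in L$, so $L'=L_j$. If $L'/L$ is Galois, then $\zeta_{p^j}\in L_j$, so $j\le a$.

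For the last claims, let $J$ be the kernel of the inertia group $I_{K'}$ acting on $D_{\rm pst}(V)$. Then $V$ is semistable over a finite extension of $K'$ exactly when the inertia group of that extension lies in $J$. The fixed field of $J$ is thus a Galois subextension of $K'^{\rm ur}(\pi'_n)/K'^{\rm ur}$. Apply the first part to $L=K'^{\rm ur}$. ∎

The next lemma is due to Fontaine [Fo].

**Lemma 3.2.** *Put $M^+=M(T)\cap(A_{\inf}\otimes T^\vee)$. Every model satisfies $\mathfrak M\subset M^+\subset Q\mathfrak M$.*

*Proof.* Let $A$ be the matrix of $\varphi$ in a basis of $\mathfrak M$, and let $Y$ express that basis in a basis of $T^\vee$. Then $\varphi(Y)=YA$.

Suppose $Y=Y_0+p^iY_1$ with $Y_0$ over $A_{\inf}$, as holds for $i=0$. Then $\varphi(Y_1)-Y_1A$ has entries in $A_{\inf}$. Modulo $p$ this gives $|\bar Y_1|^p\le\max(1,|\bar Y_1|)$, so $\bar Y_1$ has entries in $R$. By induction $Y$ has entries in $A_{\inf}$.

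The module $M^+/p$ embeds in $M(T)/p$ as a bounded $k[[u]]$-submodule, so it is generated by $d$ elements. Since $M^+$ is $p$-adically separated, it too is generated by $d$ elements. Hence $QM^+=Q\mathfrak M$. ∎

**A dictionary.** A weak module $\mathfrak M$ is a model of some $G_\infty$-lattice $T$. The map $a\otimes y\mapsto a\varphi(y)$ identifies $W(C^\flat)\otimes_\varphi\mathfrak M$ with $W(C^\flat)\otimes T^\vee$. Taking $\varphi$-invariants extends the action on $T$ continuously to $G_K$, and Lemma 3.2 gives $\hat T(\hat{\mathfrak M})=T$.

So a weak module is the same as a $G_K$-lattice $T$ with a model $\mathfrak M$ such that, for a basis $\mathbf e$ of $\mathfrak M$,
$$g\varphi(\mathbf e)=\varphi(\mathbf e)X_g\quad\text{with }X_g\in M_d(\widehat{\mathcal R})\text{ for all }g\in G_K.\tag{3.1}$$
It has level $\le n$ exactly when $\nu(X_g)=1$ for all $g\in G_{K_n}$. Morphisms are the $G_K$-maps whose transposes respect the models.

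**Lemma 3.3.** *A model of height prime to $u$ is saturated.*

*Let $\mathfrak M_1,\mathfrak M_2$ be models of $T_1,T_2$ of height dividing $u^a\varphi^j(E)^r$, with $\mathfrak M_2$ saturated. Then the transpose of any $G_\infty$-map $T_2\to T_1$ sends $\mathfrak M_1$ into $\mathfrak M_2$. In particular, a model of height dividing $\varphi^j(E)^r$ is unique.*

*Proof.* If the height is prime to $u$, the matrix of $\varphi$ lies in $GL_d(F[[u]])$. So $\varphi$ multiplies pole orders in $\mathfrak M[1/u]$ by $p$. Pole orders in a finitely generated submodule are bounded, which proves the first claim.

For the second, Lemma 3.2 shows that the matrix $Y$ of the map has entries in $Q\cap\mathcal O_{\mathcal E}=\mathfrak S_{(p)}$. It satisfies $A_2\varphi(Y)=YA_1$, where $A_i$ is the Frobenius matrix of $\mathfrak M_i$. Thus for $x\neq0,x_j$, it has a pole at $x$ if and only if it has one at $\phi x$.

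A pole at $x_i$ with $i\ge j$ would give poles at $x_{i+1},x_{i+2},\dots$. A pole at any other $x\ne0$ would give poles at $\phi x,\phi^2x,\dots$. Since $Y$ has finitely many poles, its entries lie in $\mathfrak S[1/u]$. Saturation finishes the proof. ∎

**Lemma 3.4.** *Let $K'$ be standard, and let $\mathfrak M'$ be a model of $T$ over $\mathfrak S'$ of height dividing $P=\varphi^j(E)^r$. Then $\mathfrak M=\mathfrak M'\cap M(T)$ is a saturated model of height dividing $u^{p-1}P$, and*
$$v^{h-1}\mathfrak M'\subset\mathfrak S'\mathfrak M\subset\mathfrak M'.\tag{3.2}$$

*Proof.* By uniqueness $\Delta$ preserves $\mathfrak M'$, and $\mathfrak M=\mathfrak M'^\Delta$. Decompose $\mathfrak M'=\bigoplus_{i\in\mathbb Z/h}\mathfrak M'_i$ under the inertia subgroup $\mu_h$ of $\Delta$. The summands are free over $W(k')[[u]]$, and $v\mathfrak M'_i\subset\mathfrak M'_{i+1}$. So $\bigoplus_{0\le a<h}v^a\mathfrak M'_0$ contains $v^{h-1}\mathfrak M'$. Unramified Galois descent gives $\mathfrak M'_0=W(k')\otimes_{W(k)}\mathfrak M$. Hence $\mathfrak M$ is a model and (3.2) holds.

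For $y\in\mathfrak M$ we have
$$Py\in\mathfrak S'\varphi(\mathfrak M')\subset v^{-p(h-1)}\mathfrak S'\varphi(\mathfrak M).$$
Let $\mathbf e$ be a basis of $\mathfrak M$. The coordinates of $Py$ in $\varphi(\mathbf e)$ are $\Delta$-invariant, so they lie in $u^{-(p-1)}\mathfrak S$. This gives the height bound. Finally, $\mathfrak M$ is saturated because $\mathfrak M'$ is. ∎

## 4. Proof of Theorem A

Let $\mathfrak M$ be any model of a $G_K$-lattice $T$, with basis $\mathbf e$ and $\varphi(\mathbf e)=\mathbf eA$. By Lemma 3.2, $\mathbf e$ lies in $D^\dagger$, and so is a basis of it. Using (Q3), put
$$\nabla=-\lambda^{-1}N_\nabla,\qquad \nabla\mathbf e=\mathbf eB,\qquad H=\lambda B\in M_d(\mathscr B).$$
Then $\nabla$ is a connection over $\partial$ with $\nabla\varphi=p\varphi\nabla$. In matrices,
$$BA+\partial A=pA\varphi(B),\qquad \varphi(H)=\frac{E(0)}{pE}A^{-1}(HA+\lambda\,\partial A).\tag{4.1}$$

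**Proposition 4.1.** *There is a nonzero $P\in F[u]$ with $PH\in M_d(\mathscr O)$.*

*Proof.* **Step 1: continuation to the punctured disc.** Let $\mathscr M_\rho\subset\mathscr B$ be the localization of $\mathscr B_\rho$ at the nonzero polynomials. It contains $\mathscr O$, and it contains $Q$ by Weierstrass preparation.

Suppose $H$ has entries in $\mathscr M_\rho$, as it does for $\rho$ near $1$. By (4.1), $P_1\varphi(H)$ has entries in $\mathscr B_\rho$ for some nonzero polynomial $P_1$. The map $F[u^p]\to F[u]/(P_1)$ has a nonzero kernel, so $P_1\mid\varphi(P_2)$ for some polynomial $P_2\ne0$. Then $\varphi(P_2H)$ converges on $\rho<|u|<1$, so $P_2H$ converges on $\rho^p<|u|<1$.

Iterating, $H$ has entries in $\mathscr M_\rho$ for every $\rho>0$. Thus $H$ is meromorphic on the punctured disc, satisfies (4.1) there, and has finitely many poles in each region $|u|>\rho$.

**Step 2: the poles do not accumulate at $0$.** Here we use geometric points. Let $\Sigma$ be the finite set of nonzero zeros of $E\det A$, and let $\delta=\min_{\xi\in\Sigma}|\xi|$. By (4.1), if $\xi\notin\Sigma\cup\{0\}$ and $\phi\xi$ is a pole of $H$, then so is $\xi$.

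Choose $j$ with $p^j>\#\Sigma$. Suppose $\eta$ is a pole with $0<|\eta|<\delta^{p^j}$. Its iterated preimages up to depth $j$ have absolute value less than $\delta$. So all $p^j$ points $\xi\in\phi^{-j}(\eta)$ are poles.

These points have the same absolute value, so the $p^j$ infinite sets $\bigcup_{i\ge0}\phi^{-i}(\xi)$ are pairwise disjoint. One of them misses $\Sigma$, and therefore consists of poles. This contradicts Step 1.

Hence $H$ has finitely many poles. Choose a nonzero polynomial $P_3$ such that $P_3H=\sum_{i\in\mathbb Z}H_iu^i$ converges on $0<|u|<1$.

**Step 3: there is no essential singularity at $0$.** Gauss norms are multiplicative, so they extend to meromorphic functions, and $|\varphi(H)|_\rho=|H|_{\rho^p}$. The matrices $E^{-1}A^{-1}$, $A$ and $\lambda\partial A$ are meromorphic at $0$. So (4.1) gives $b>0$ and $\rho_0\in(0,1)$ with
$$\max(1,|H|_{\rho^p})\le\rho^{-b}\max(1,|H|_\rho)\qquad(0<\rho\le\rho_0).$$
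Put $\rho_n=\rho_0^{p^n}$. Since $1+p+\dots+p^{n-1}\le p^n$, iteration gives $|P_3H|_{\rho_n}=O(\rho_n^{-b})$. Thus $|H_i|=O(\rho_n^{-b-i})$ as $n\to\infty$, and $H_i=0$ for $i<-b$. ∎

So $\nabla$ is meromorphic on the whole disc, and all but finitely many of its poles are among the $x_n$.

**Proposition 4.2.** *There are a standard $K'$ and $n,r\ge0$ such that $T$ has a model over $\mathfrak S'$ of height dividing $\varphi^n(E)^r$. If $\mathfrak M$ has height prime to $u$, we may take $K'=K$. If its height divides $u^a\varphi^j(E)^{r_0}$, we may take $r=r_0$.*

*Proof.* Let $\mathfrak M$ have height dividing $U\neq0$. For a closed point $x$, let $\mathcal O_x$ be the completed local ring, with maximal ideal $\mathfrak m_x$ and fraction field $Q_x$. Put $\mathfrak M_x=\mathcal O_x\otimes\mathfrak M$.

By Proposition 4.1, $\nabla$ acts on each $Q_x\otimes\mathfrak M$. Frobenius maps $Q_{\phi x}\otimes\mathfrak M$ to $Q_x\otimes\mathfrak M$ and takes bases to bases. For a lattice $\Lambda$ at $\phi x$, let $\varphi_x^*\Lambda=\mathcal O_x\varphi(\Lambda)$.

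**Step 1: the origin.** We find, after a standard extension, a lattice $\Lambda_0$ with $\varphi_0^*\Lambda_0=\Lambda_0$. If the height is prime to $u$, take $\mathfrak M_0$.

In general, (4.1) says that $F((u))\otimes\mathfrak M$ is isomorphic to its Frobenius pullback as a differential module. By (Q5) its irregularity equals $p$ times itself, so it is zero. Moreover, $\alpha\mapsto p\sigma(\alpha)$ permutes the finite set of exponents.

If $\alpha\in\bar F$ represents an exponent, then $p^i\sigma^i(\alpha)-\alpha=b\in\mathbb Z$ for some $i\ge1$. The element $\beta=\alpha-b/(p^i-1)$ satisfies $p^i\sigma^i(\beta)=\beta$, so $\beta=0$ by absolute values. Hence some $h$ prime to $p$ kills all the exponents.

Take a standard $K'$ with this $h$. Over $F'((v))$, the connection $h\nabla$ lies over $v\,d/dv$ and has all exponents zero. Let $\Lambda_0$ be its unique stable lattice with nilpotent residue. The lattice $\varphi_0^*\Lambda_0$ is also stable with nilpotent residue, so it equals $\Lambda_0$.

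Replace $K,\mathfrak M,\nabla$ by $K',\mathfrak S'\mathfrak M,h\nabla$, and drop the primes. The description of the poles of $\nabla$ remains valid.

**Step 2: the other points.** We claim that for every $x\ne0$, the space $Q_x\otimes\mathfrak M$ has a horizontal basis, whose $\mathcal O_x$-span $\Lambda_x^\nabla$ satisfies
$$\mathfrak m_x^{r(x)}\mathfrak M_x\subset\Lambda_x^\nabla\subset\mathfrak M_x,\qquad r(x)=\sum_{i\ge0}\operatorname{ord}_{\phi^ix}U.\tag{4.2}$$
The span does not depend on the horizontal basis, since the constants of $Q_x$ lie in $\mathcal O_x$.

If $B$ has no pole at $x$, solving the equation in formal power series gives $\Lambda^\nabla_x=\mathfrak M_x$. This covers all sufficiently small $x\ne0$.

If the claim holds at $\phi x$, then $\varphi$ carries a horizontal basis there to a horizontal basis at $x$. So
$$\Lambda_x^\nabla=\varphi_x^*\Lambda_{\phi x}^\nabla.\tag{4.3}$$
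Now (4.2) at $x$ follows from $U\mathfrak M_x\subset\varphi_x^*\mathfrak M_{\phi x}\subset\mathfrak M_x$. Since $|\phi^ix|\to0$, the claim follows by induction.

**Step 3: gluing.** Choose $n$ such that $U$ does not vanish at any $x_i$ with $i>n$, and put $r=r(x_n)$. If $U=u^a\varphi^j(E)^{r_0}$, then $r=r_0$. Keep $\Lambda_0$ from Step 1, and for $x\ne0$ define
$$\Lambda_x=\begin{cases}\mathfrak M_x&\text{if }x=x_i\text{ with }i\ge n,\\ \Lambda_x^\nabla&\text{otherwise.}\end{cases}$$
Then $\Lambda_x=\mathfrak M_x$ for all but finitely many $x$. Step 1, (4.3), the choice of $n$, and $\phi^{-1}(x_i)=\{x_{i+1}\}$ show that
$$\varphi_x^*\Lambda_{\phi x}=\Lambda_x\qquad(x\ne x_n).$$
At $x=x_n$, (4.2) and (4.3) give $\mathfrak m_x^r\Lambda_x\subset\varphi_x^*\Lambda_{\phi x}\subset\Lambda_x$.

Put
$$\mathfrak N=\{y\in\mathfrak S_{(p)}\otimes\mathfrak M: y\in\Lambda_x\text{ for all }x\}.$$
The height one primes of $\mathfrak S$ are $(p)$ and the points $x$. So $\mathfrak N$ is the finite reflexive module with the prescribed local lattices. It is free because $\mathfrak S$ is regular local of dimension two.

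Inclusions between free lattices can be checked at height one primes. Hence
$$\varphi^n(E)^r\mathfrak N\subset\mathfrak S\varphi(\mathfrak N)\subset\mathfrak N.$$
Since $\mathfrak N_{(p)}=\mathfrak M_{(p)}$, the module $\mathfrak N$ is the required model. ∎

**Proof of Theorem A.** Assume (1). By Proposition 4.2 and (F), $T$ has a model of height dividing $E^r$ relative to some $K'_n$. By (Q2) over $K'_n$, $V$ is semistable over some $K'_{n'}$. By (Q1) its weights lie in $[0,r]$. This proves (2), and Lemma 3.1 shows that (2) implies (3).

Assume (3), with weights in $[0,r]$. Choose a standard $K'$ such that $V$ is semistable over $K'_s$. By (Q1) and (F), there is a model over $\mathfrak S'$ of height dividing $\varphi^s(E)^r$. Lemma 3.4 gives a model over $\mathfrak S$ of height dividing $u^{p-1}\varphi^s(E)^r$.

For the last assertion, run both arguments with $K'=K$ and with $m$ in place of $s$. ∎

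The proof also shows:
$$\text{if $T$ has a model of height dividing }u^a\varphi^j(E)^r,\text{ its weights lie in }[0,r].\tag{4.4}$$

## 5. Proofs of Theorems B and C

### The period matrix

We use the following setting.

**(∗)** $K'$ is standard, $L=K'_n$ is Galois over $K$, and $V$ is semistable over $L$. Also, $\mathfrak M'$ is a model over $\mathfrak S'$, with basis $\mathbf e'$, of height dividing $\varphi^j(E)^r$ for some $j\le n$.

By (F), $\mathfrak M_L=\mathfrak S_L\varphi^{-j}(\mathfrak M')$ is a model relative to $L$ of height dividing $E^r$. Take $D,\mathbf d,\tilde{\mathbf d}$ as in (Q4).

Put $\mathfrak u=\log u=hp^n\log u_L$, so that $g\mathfrak u=\mathfrak u+c(g)t$. Let $N$ and $\Gamma_g$ be the matrices over $F'$ of $d/d\mathfrak u$ and of $g\in G_K$ in the basis $\mathbf d$. The matrix $N$ is nilpotent, and it commutes with $\Gamma_g$ for $g\in G_{K'}$. Taylor's formula gives $\mathbf d=\tilde{\mathbf d}\exp(\mathfrak uN)$. Hence
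$$g\tilde{\mathbf d}=\tilde{\mathbf d}\exp(-c(g)tN)\Gamma_g\quad(g\in G_{K'}),\qquad g\tilde{\mathbf d}=\tilde{\mathbf d}\,\Gamma_g\quad(g\in G_\infty).\tag{5.1}$$

Let $\mathscr A$ be the ring of series in $F'[[v^p]]$ converging for $|u|<|\pi|^{1/p}$. By (S), $\mathscr A\subset S'[1/p]$.

**Lemma 5.1.** *In setting (∗), $A_{\inf}\varphi(\mathfrak M')$ is $G_K$-stable, and $\varphi(\mathbf e')=\tilde{\mathbf d}X$ with $X\in GL_d(\mathscr A)$.*

*Proof.* We have $\varphi\tilde{\mathbf d}=\tilde{\mathbf d}\Phi$ with $\Phi\in GL_d(F')$. Applying $\varphi^j$ to (Q4) gives the stability, and gives the formula with $X\in GL_d(S_L[1/p])$. Thus $X^{\pm1}$ are series in $v^{1/p^n}$ converging for $|u|<|\pi|$.

Write $\varphi(\mathbf e')=\mathbf e'A'$. The matrices $A'^{\pm1}$ are series in $v$ converging on the same disc. Computing $\varphi^2(\mathbf e')$ in two ways gives
$$X=\Phi\,\varphi(XA'^{-1}).$$
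So $X^{\pm1}$ converge for $|u|<|\pi|^{1/p}$. Using the identity $n+1$ times shows that they are series in $v^p$. ∎

**Lemma 5.2.** *If $y\in B^+_{\rm cris}$ and $uy\in A_{\inf}$, then $y\in A_{\inf}$.*

*Proof.* For $|p^\flat|\le\rho<1$, consider the multiplicative norm $\|\sum p^i[z_i]\|_\rho=\max|z_i|\rho^i$ on $A_{\inf}[1/p]$. It is at most $1$ on $A_{\inf}$ and on each $[p^\flat]^i/i!$. It therefore extends to a multiplicative seminorm on $A_{\rm cris}$ bounded by $1$.

Write $uy=\sum p^i[z_i]$, and choose $a$ with $p^ay\in A_{\rm cris}$. Then $|z_i|\rho^{i+a}\le|\underline\pi|$. Letting $\rho\to1$ gives $|z_i|\le|\underline\pi|$ for all $i$, so $uy\in uA_{\inf}$. Since $B^+_{\rm cris}$ is a domain, $y\in A_{\inf}$. ∎

### Constructing weak modules

**Proposition 5.3.** *In setting (∗), suppose $n\le m_0$. Then $\mathfrak M=\mathfrak M'\cap M(T)$ is a weak module of level $\le n$ with $\hat T(\hat{\mathfrak M})=T$.*

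*Proof.* We verify (3.1) for a basis $\mathbf e$ of $\mathfrak M$. Since $G_K=G_{K'}G_\infty$ and $G_\infty$ fixes $\mathbf e$, it suffices to treat $g\in G_{K'}$.

By (3.2), $\mathbf e=\mathbf e'Y$, where $Y$ and $v^{h-1}Y^{-1}$ have entries in $\mathfrak S'$. So $\varphi(\mathbf e)=\tilde{\mathbf d}Z$, where $Z=X\varphi(Y)$ and $v^{p(h-1)}Z^{-1}$ have entries in $\mathscr A$.

On $S'[1/p]$ the element $g$ acts as $\exp(c(g)t\partial)$. Indeed, this holds on powers of $v$ and extends by continuity. With (5.1) we obtain
$$g\varphi(\mathbf e)=\tilde{\mathbf d}\sum_{i\ge0}\frac{(c(g)t)^i}{i!}ZB_i,\qquad B_i=Z^{-1}(\partial-N)^i(\Gamma_gZ).\tag{5.2}$$

*The $B_i$ have entries in $F[[u]]$.* Let $\Delta\cong\mathrm{Gal}(L/K_n)$ act diagonally on $F'((v))\otimes_{F'}D$. The basis $\mathbf dZ$ is invariant, by (5.1) and the $G_\infty$-invariance of $\varphi(\mathbf e)$.

The operator $\partial\otimes1-1\otimes d/d\mathfrak u$ commutes with $\Delta$. So does $1\otimes g$, because $n\le m_0$ gives
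$$\mathrm{Gal}(L/K)=\mathrm{Gal}(L/K_n)\times\mathrm{Gal}(L/K').$$
Hence the entries of $B_i$ are $\Delta$-invariant, and lie in $F((u))\cap v^{-p(h-1)}\mathscr A$. Every exponent of $v$ occurring in them is divisible by $ph$ and is at least $-p(h-1)$. It is therefore nonnegative.

*The matrix $X_g$ has entries in $\mathcal R_K$.* Fix $\rho$ with $|\pi|^{1/(p-1)}<\rho<|\pi|^{1/p}$, and use the Gauss norm at $|u|=\rho$. The operator $\partial$ has norm at most $1$ and commutes with the constant nilpotent matrix $N$. So the $B_i$ are uniformly bounded. By (S) and (5.2),
$$X_g=\sum_i B_i\frac{(c(g)t)^i}{i!}\in M_d(\mathcal R_K).$$

*It has entries in $A_{\inf}$.* The module $A_{\inf}\varphi(\mathfrak M')$ is $G_K$-stable and $uY^{-1}$ is integral. So $u^pX_g\in M_d(A_{\inf})$. Apply Lemma 5.2 $p$ times.

Finally, if $g\in G_L$ then $\Gamma_g=1$, so $\nu(X_g)=B_0(0)=1$. Since $G_{K_n}=G_LG_\infty$, the level is at most $n$. ∎

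### The representation of an arbitrary weak module

Put $\ell=\log(u/\pi)\in B^+_{\rm dR}$, and embed $B^+_{\rm st}$ equivariantly in $B^+_{\rm dR}$ by $\mathfrak u\mapsto\ell$. The next lemma is a variant of Liu's two-variable expansions [L1, §7].

**Lemma 5.4.** *For standard $K'$, the natural map from the two-variable power series ring $K'[[\ell,t]]$ to $B^+_{\rm dR}$ is injective. We have*
$$S'[1/p]\subset K'[[\ell]],\qquad S[1/p]\subset K[[\ell]],\qquad \mathcal R_K\subset K[[\ell,t]].$$
*Setting $t=0$ sends $\sum f_it^{\{i\}}$ to $f_0$.*

*Proof.* Both $\ell$ and $t$ are uniformizers of $B^+_{\rm dR}$. The residue $z\in C^\times$ of $t/\ell$ satisfies $gz=\chi(g)z$ for $g\in G_\infty$. By Lemma 3.1, $K_\infty\cap K(\mu_{p^\infty})$ is finite over $K$, so $\chi(G_\infty)$ is infinite. Hence $z$ is transcendental over $K'$. A nonzero form of degree $i$ in $\ell,t$ therefore has valuation exactly $i$. This proves injectivity.

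We have $v=\pi'_0\exp(\ell/h)$. The image of $K'[[\ell]]$ in the $F$-Banach space $B^+_{\rm dR}/\mathrm{Fil}^i$ is finite-dimensional, hence closed. By continuity it contains the image of $S'$. Passing to the limit gives $S'\subset K'[[\ell]]$, and likewise $S\subset K[[\ell]]$. The remaining claims follow from
$$\sum_a f_at^{\{a\}}\equiv\sum_{a<i}f_at^{\{a\}}\pmod{\mathrm{Fil}^i}.\qquad∎$$

**Proposition 5.5.** *Every weak module $\mathfrak M$ has level $\le m_0$. If it has level $\le n$, its representation $V$ is tamely semistable over $K_n$. If moreover its height is prime to $u$, then $V$ is semistable over $K_n$.*

*Proof.* By Theorem A, $V$ has weights $\geq 0$ and is semistable over $L=K'_s$ for a standard $K'$. Enlarge $K'$ to contain $\zeta_{p^s}$, so that $L/K$ is Galois. If the height is prime to $u$, take instead the unramified extension $K'=K(\zeta_{p^m})$ and $L=K'_m$. By (Q1) and (F), there is a model $\mathfrak M'$ as in (∗) for this $L$.

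Let $\mathbf e$ be a basis of $\mathfrak M$. By Lemma 3.2 over $K'$, we have $\mathbf e=\mathbf e'Y$ with $Y\in GL_d(\operatorname{Frac}\mathfrak S')$. Lemmas 5.1 and 5.4 give, in $B_{\rm dR}\otimes V^\vee$,
$$\varphi(\mathbf e)=\mathbf dZ,\qquad Z=\exp(-\ell N)X\varphi(Y)\in GL_d\big(K'((\ell))\big).$$
Therefore $X_g=Z^{-1}\Gamma_g\,g(Z)$ for all $g\in G_K$.

This identity holds in the local ring $K'[[\ell,t]]_{(t)}\subset B_{\rm dR}$. Since $g\ell=\ell+c(g)t$ and $gt=\chi(g)t$, the group $G_K$ preserves this ring. It acts on the residue field $K'((\ell))$ through the coefficients only; write $Z\mapsto{}^gZ$ for that action. Reducing modulo $t$ gives
$$\bar X_g=Z^{-1}\Gamma_g\,{}^gZ.\tag{5.3}$$

Because $X_g$ has entries in $\mathcal R_K$, the matrix $\bar X_g$ has entries in $S[1/p]\subset K[[\ell]]$. The coefficient action is trivial on this ring. So the cocycle relation $X_{gg'}=X_g\,g(X_{g'})$ shows that **$g\mapsto\bar X_g$ is a homomorphism**.

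Its kernel contains $G_\infty$, and it contains $G_L$ by (5.3). The kernel therefore cuts out a finite Galois subextension of $K_\infty/K$. By Lemma 3.1 it contains $G_{K_{m_0}}$. Since $\nu(X_g)=\bar X_g|_{u=0}$, the level is at most $m_0$.

Suppose the level is at most $n$, and let $g\in G_{K_n}$. View $\bar X_g$ in $GL_d(F[[u]])$ through $S[1/p]\subset F[[u]]$. It has finite order and is congruent to $1$ modulo $u$, so it equals $1$. If $g$ also fixes $K'$, then (5.3) gives $\Gamma_g=1$.

Thus $G_{K'K_n}$ fixes $\mathbf d$, and $V$ is semistable over $K'K_n$. When $K'/K$ is unramified, $V$ is then semistable over $K_n$. ∎

### Conclusion

**Proof of Theorem B.** The level bound and the necessity of the condition follow from Proposition 5.5 and Theorem A.

Conversely, let $n\le m_0$, and let $V$ be semistable over $K'_n$ with $K'$ standard and weights in $[0,r]$. The extension $K'_n/K$ is Galois. By (Q1) and (F), we are in setting (∗) with $j=n$. Proposition 5.3 gives the required weak module. ∎

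**Proof of Theorem C.** In both parts, full faithfulness follows from Lemma 3.3 and the dictionary (3.1).

(1) The functor lands in the stated category by Theorem B and (4.4). The module constructed in the proof of Theorem B is saturated and has height dividing $u^{p-1}\varphi^n(E)^r$, by Lemma 3.4. This gives essential surjectivity.

(2) For a weak module as stated, $V$ is semistable over $K_n$ by Proposition 5.5. By (F) and (Q1) over $K_j$, the restriction $V|_{G_{K_n}}$ extends as required. Conversely, such an extension gives a model of height dividing $\varphi^j(E)^r$, again by (Q1) and (F). Apply Proposition 5.3 with $K'=K$. ∎

## 6. Strictness and sharpness

**The classes are larger for every $K$.** Let $h>1$ be prime to $p$, and let $T$ be the permutation representation on the roots of $x^h-\pi$. It is tamely semistable over $K$, so it comes from a weak module of level $0$. Its inertia image has order $h$ over every $K_n$, so it is semistable over no $K_n$. It therefore lies outside the classes described by Ozeki and Gao.

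**The indices $s$ and $m_0$ are optimal.** The representation $T_n=\mathrm{Ind}_{G_{K_n}}^{G_K}\mathbb Z_p$ has splitting field $K_n(\zeta_{p^n})$. It is tamely semistable over $K_j$ exactly when this field lies in $K'_j$ for some standard $K'$. By degrees and Lemma 3.1, this means $n\le\min(j,s)$.

Hence $T_n$ has finite height exactly when $n\le s$, and comes from a weak module exactly when $n\le m_0$. Neither index can be lowered. For $K=\mathbb Q_p$ with $p$ odd we have $m=0$ and $s=1$, so Gao's index $m$ does not suffice in Theorem A(3).

**Saturation is needed in Theorem C(1).** The modules $\mathfrak S$ and $u\mathfrak S$ are non-isomorphic weak modules of level $0$ and height dividing $u^{p-1}$. Both give the trivial representation.
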